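\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}

\title[full corners without unitary dilations]{From endomorphisms to full corners
without unitary dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a subsemigroup of a discrete group $G=S^{-1}S$, acting on a unital
C*-algebra by injective endomorphisms. Laca proved that the action has a unique
minimal dilation to an action of $G$, and that the (twisted) crossed product by
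$S$ is a full corner of the (twisted) crossed product by $G$. We give a short
self-contained proof in which no representation is dilated. Its one tool is the
algebra of bounded functions on $G$ modulo those that tend to zero along $S$.
This algebra extends the multiplier, contains the dilated system, and supplies
an explicit left inverse for the canonical map onto the corner.
\end{abstract}
\maketitle

\section*{Introduction}

Crossed products by endomorphisms entered the subject as corners of crossed
products by automorphisms \cite{cun}, and were later redefined by a universal
property. The two descriptions were shown to agree by Stacey \cite{sta} for $\N$,
by Murphy \cite{mur} for cancellative abelian semigroups, and by Laca \cite{lac}
for all Ore semigroups, with circle-valued multipliers allowed. Laca's result
has two parts: the existence and uniqueness of a minimal automorphic dilation
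$(B,G,\beta)$ of $(A,S,\alpha)$, and the identification of $A\rtimes S$ with a
full corner $p(B\rtimes G)p$. These are Theorems 2.1.1 and 2.2.1 of \cite{lac},
which we quote in the arXiv numbering. Our purpose is to give a simpler proof of
both, in their full generality.

There is an obvious homomorphism $\Phi$ from $A\rtimes S$ onto the corner, and
the difficulty is to show that it is injective. In \cite{lac} one takes a
covariant pair $(\pi,V)$ and dilates $V$ to a projective unitary representation
of $S$, by adapting a theorem of Laca and Raeburn \cite{lac-rae}. One then
extends this to $G$, constructs a compatible representation of the direct limit
$B$ on the dilation space, verifies covariance, and compresses. Later accounts
treat this dilation of covariant pairs as the crucial step; see
\cite[Appendix]{lar-rae} and \cite[Section 4]{mpr}. The spatial argument of
\cite[Section 4]{cel} is direct, but it concerns reduced semigroup C*-algebras,
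for which there is no universal property to verify.

The proof given here omits all of these steps. The idea is that if $z$ lies in
the natural dense subalgebra of $B\rtimes G$, then $U_xzU_x^*$ belongs to the
corner for all large $x\in S$, and has an evident preimage in $A\rtimes S$.
Regarded as a function of $x$ near infinity, this preimage defines a
homomorphism $\Psi$ on $B\rtimes G$. The composition $\Psi\circ\Phi$ is
conjugation by an isometry, and so $\Phi$ is injective. We need no dilation
theorem, no inductive limit of C*-algebras or of Hilbert spaces, and no
information about $A\rtimes S$ beyond its definition.

Several ingredients have precedents. Realizing a direct limit inside a sequence
algebra is a standard device. For $S=\N$, our model of $B$ is the one used by
Kirchberg and Sierakowski \cite[Section 7]{kir-sie}. The weighted translations
in Subsection \ref{multipliers} come from \cite{lac-rae}, where, following
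Douglas \cite{dou}, they act on a dilation space. Murphy \cite{mur2} has already
given an elementary proof that multipliers extend from normal semigroups. Describing
each homogeneous component as a directed union is familiar from the
ring-theoretic corner theorem of \cite{aggp} and from the Fell bundles of
\cite{kwa-szy,alb-mey}. Larsen and Li \cite{lar-li} deduce from Laca's theorem
that $B\rtimes G$ is the minimal automorphic dilation of $A\rtimes S$. Our
argument may be read as running their deduction backwards. The definition of
the covariant pair in the corner and the proof of fullness are Laca's. What we
believe to be new is the direct construction of $\Psi$ in Lemma \ref{key}, and
the proof of injectivity that it gives.

The first section fixes notation and deals with multipliers, the second contains
the two theorems, and the third shows what $\Psi$ does for the Toeplitz algebra.

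\section{Preliminaries}

Throughout, $S$ is an Ore semigroup, viewed as a subsemigroup of its enveloping
group $G=S^{-1}S$. The identity of $G$ is $e$. Homomorphisms of $*$-algebras
preserve adjoints, but need not be unital.

\subsection{Ore semigroups and functions at infinity.}
We say that a statement holds \emph{for large $x$} if there is $g\in G$ such that
it holds for all $x\in Sg$. Given $g,h\in G$, write $gh^{-1}=s^{-1}t$ with
$s,t\in S$. Then $sg=th$, so $Ssg\subset Sg\cap Sh$. Hence finitely many
statements that hold for large $x$ hold simultaneously for large $x$. Moreover,
a statement that holds for large $x$ continues to do so when $x$ is replaced by
$xk$, for a fixed $k\in G$. In particular, $xk\in S$ for large $x$.

For a C*-algebra $D$, let $Q(D)$ be the quotient of the C*-algebra
$\ell^\infty(G,D)$ by the closed ideal of functions $f$ with
$\inf_g\sup_{x\in Sg}\|f(x)\|=0$. The class of $f$ is written $[f(x)]$, and $f$
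need only be specified for large $x$. If $\|f(x)\|=r$ for large $x$, then
$[f(x)]$ has norm $r$. We regard $D$ as the subalgebra of constants in $Q(D)$.
The group $G$ acts on $Q(D)$ by the automorphisms
$$
\tau_g[f(x)]=[f(xg)].
$$

\subsection{Extending multipliers.}\label{multipliers}
A \emph{multiplier} on $S$ is a function $\lambda:S\times S\to\T$ satisfying
$\lambda(r,s)\lambda(rs,t)=\lambda(s,t)\lambda(r,st)$, and likewise for $G$. The
next proposition is needed only to make sense of the twisted statement, and may
be skipped if $\lambda=1$.

\begin{proposition}\label{extend}
Each multiplier $\lambda$ on $S$ is the restriction of a multiplier $\mu$ on $G$,
and $\mu$ is unique up to a coboundary.
\end{proposition}

\begin{proof}
The invertible operators $W_s[f(x)]=[\lambda(x,s)f(xs)]$ on $Q(\C)$ satisfy
$W_sW_t=\lambda(s,t)W_{st}$. Thus $\phi(s)=\T W_s$ is a homomorphism of $S$ into
the group $GL(Q(\C))/\T$. If $x,xg\in S$, then $\phi(x)^{-1}\phi(xg)$ is
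unchanged when $x$ is replaced by $sx$ with $s\in S$, so it has a constant value
$\varphi(g)$ for large $x$. The map $\varphi$ extends $\phi$, and
$$
\varphi(g)\varphi(h)=\phi(x)^{-1}\phi(xg)\,\phi(xg)^{-1}\phi(xgh)=\varphi(gh).
$$
Choose $W_g\in\varphi(g)$ for $g\notin S$, and define $\mu$ by
$W_gW_h=\mu(g,h)W_{gh}$. It extends $\lambda$, and it is a multiplier by
associativity.

Let $\nu$ be the quotient of two extensions. The multiplier identity gives
$\nu(sx,g)=\nu(x,g)$ whenever $s,x,xg\in S$, so $\nu(x,g)$ has a constant value
$d(g)$ for large $x$. The identity for the triple $(x,g,h)$ now reads
$d(g)d(h)=\nu(g,h)d(gh)$.
\end{proof}

\subsection{Twisted crossed products.}
Let $\alpha$ be an action of $S$ by endomorphisms of a unital C*-algebra $A$, and
let $\lambda$ be a multiplier on $S$. A \emph{covariant pair} in a unital
C*-algebra $D$ consists of a unital homomorphism $\pi:A\to D$ and isometries
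$V_s\in D$ such that
$$
V_sV_t=\lambda(s,t)V_{st},\qquad V_s\pi(a)V_s^*=\pi(\alpha_s(a)).
$$
The crossed product $A\rtimes_{\alpha,\lambda}S$ is the C*-algebra generated by a
universal covariant pair $(j,v)$. That is, each $(\pi,V)$ is the image of $(j,v)$
under a homomorphism into $D$. Representing $D$ faithfully shows that it makes no
difference to consider only pairs on Hilbert space, as in \cite{lac}. We do not
assume that $j$ is injective, or even nonzero.

Let $\beta$ be an action of $G$ on a C*-algebra $B$, and let $\mu$ be a
multiplier on $G$. The full crossed product $B\rtimes_{\beta,\mu}G$ is the
enveloping C*-algebra of the Banach $*$-algebra $\ell^1(G,B)$ of sums
$\sum_k b_kU_k$, with norm $\sum_k\|b_k\|$. It contains $B$, and the $U_g$ are
unitaries in its multiplier algebra satisfying
$$
U_gU_h=\mu(g,h)U_{gh},\qquad U_gbU_g^*=\beta_g(b).
$$
In particular $U_e$ is a scalar.

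\section{The automorphic dilation and its corner.}

Both theorems rest on the same construction. We apply it first to $A$, to dilate
the action, and then to $A\rtimes_{\alpha,\lambda}S$, to identify the corner.

\subsection{Dilating the action.}

\begin{theorem}[Laca]\label{dil}
Let $\alpha$ be an action of the Ore semigroup $S$ on a unital C*-algebra $A$ by
injective endomorphisms. There are a C*-algebra $B$, an action $\beta$ of $G$ on
$B$, and an embedding $i:A\to B$ for which
\begin{enumerate}
\item $\beta_s\circ i=i\circ\alpha_s$ for every $s\in S$, and
\item $B_0:=\bigcup_{s\in S}\beta_s^{-1}(i(A))$ is dense in $B$.
\end{enumerate}
Any two such triples are related by a unique equivariant isomorphism that
respects the embeddings.
\end{theorem}

\begin{proof}
For any triple satisfying (1), $\beta_s(b)\in i(A)$ implies $\beta_x(b)\in i(A)$
for all $x\in Ss$. Therefore
\begin{equation}\label{core}
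B_0=\{b\in B:\beta_x(b)\in i(A)\text{ for large }x\},
\end{equation}
and this shows that $B_0$ is a $G$-invariant $*$-subalgebra containing $i(A)$.

Define $i:A\to Q(A)$ by $i(a)=[\alpha_x(a)]$. It is isometric because each
$\alpha_x$ is, and $\tau_s(i(a))=[\alpha_{xs}(a)]=i(\alpha_s(a))$. So
$(Q(A),\tau,i)$ satisfies (1). To obtain (2), let $B$ be the closure of the
corresponding subalgebra $B_0$, and let $\beta$ be the restriction of $\tau$.

If $(B',\beta',i')$ also satisfies (1) and (2), then by \eqref{core} we may put
$$
\theta(b)=[\,i'^{-1}(\beta'_x(b))\,]\in Q(A),\qquad b\in B_0'.
$$
This is an isometric homomorphism with $\theta\circ\beta'_g=\tau_g\circ\theta$
and $\theta\circ i'=i$. It therefore maps $B_0'$ onto $B_0$ and extends to an
isomorphism of $B'$ onto $B$. By (2), these two identities determine $\theta$.
\end{proof}

\begin{definition}
Following \cite{lac}, we call $(B,G,\beta)$ the \emph{minimal automorphic
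dilation} of $(A,S,\alpha)$. Given a multiplier $\lambda$ on $S$, we use the same
name for $(B,G,\beta,\mu)$, where $\mu$ is any extension of $\lambda$ to $G$.
\end{definition}

\subsection{Identifying the corner.}
Fix such a dilation, identify $A$ with $i(A)\subset B$, and write
$$
C=A\rtimes_{\alpha,\lambda}S,\qquad E=B\rtimes_{\beta,\mu}G,\qquad p=i(1).
$$
Although $v_g$ has no meaning for a general $g\in G$, the isometry $v_{xg}$ is
defined for large $x$. So we have isometries
$$
T_g=[\mu(x,g)v_{xg}]\in Q(C),\qquad g\in G.
$$
Since $\mu(x,g)\mu(xg,s)=\mu(g,s)\mu(x,gs)$, they satisfy
\begin{equation}\label{T}
T_gv_s=\mu(g,s)T_{gs},\qquad g\in G,\ s\in S.
\end{equation}
This is the relation that $U_gU_s$ obeys, and it allows us to substitute $T$ for $U$.

\begin{lemma}\label{key}
There is a homomorphism $\Psi:E\to Q(C)$ such that
\begin{equation}\label{Psi}
\Psi(U_gaU_h^*)=T_g\,j(a)\,T_h^*,\qquad g,h\in G,\ a\in A.
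\end{equation}
\end{lemma}

\begin{proof}
Since $\|U_gaU_h^*\|=\|a\|$, formula \eqref{Psi} defines a linear contraction
$\Psi_{g,h}$ on each subspace $U_gAU_h^*$. Let $s\in S$ and $a\in A$, and put
$\tilde a=\overline{\mu(g,s)}\mu(h,s)\alpha_s(a)$. Covariance and \eqref{T} give
\begin{equation}\label{move}
U_{gs}aU_{hs}^*=U_g\tilde aU_h^*,\qquad
T_{gs}\,j(a)\,T_{hs}^*=T_g\,j(\tilde a)\,T_h^*.
\end{equation}
In other words, $\Psi_{g,h}$ extends $\Psi_{gs,hs}$.

Any two elements of $G$ lie in a common set $lS$: take $l^{-1}$ large. So for
fixed $k\in G$ the maps $\Psi_{kh,h}$, $h\in G$, are directed by extension. Their
domains are $U_{kh}AU_h^*=\beta_{kh}(A)U_k$, with union $B_0U_k$, and hence they
combine to a linear contraction on $B_0U_k$. Summing over $k$, we obtain a linear
map $\Psi$ on $\bigoplus_kB_0U_k$ that satisfies \eqref{Psi} and is contractive
for the $\ell^1$-norm.

By \eqref{Psi}, $\Psi$ preserves adjoints. To see that it is multiplicative,
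consider two elements $U_gaU_h^*$ and $U_{g'}a'U_{h'}^*$. Choose $l$ with
$h,g'\in lS$ and use \eqref{move} to rewrite both, so that we may assume
$h=g'=l$. Then their product is $U_gaa'U_{h'}^*$, and
$$
T_g\,j(aa')\,T_{h'}^*=(T_g\,j(a)\,T_l^*)(T_l\,j(a')\,T_{h'}^*)
$$
because $T_l$ is an isometry. Since $B_0$ is dense in $B$, the homomorphism
$\Psi$ extends to $\ell^1(G,B)$, and so to its enveloping C*-algebra $E$.
\end{proof}

\begin{theorem}[Laca]\label{corner}
Let the Ore semigroup $S$ act on a unital C*-algebra $A$ by injective
endomorphisms $\alpha_s$, let $\lambda$ be a multiplier on $S$, and let
$(B,G,\beta,\mu)$ be the minimal automorphic dilation. Then, with $p=i(1)$, there
is an isomorphism
$$
\Phi:A\rtimes_{\alpha,\lambda}S\longrightarrow p(B\rtimes_{\beta,\mu}G)p,
\qquad \Phi(j(a))=i(a),\quad \Phi(v_s)=U_sp.
$$
The corner is full, and so $A\rtimes_{\alpha,\lambda}S$ and
$B\rtimes_{\beta,\mu}G$ are Morita equivalent.
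\end{theorem}

\begin{proof}
Put $w_s=U_sp=\alpha_s(1)U_s$, an element of $pEp$. Then $w_s^*w_s=p$,
$w_sw_t=U_sU_tp=\lambda(s,t)w_{st}$ and $w_saw_s^*=\alpha_s(a)$. So $(i,w)$ is a
covariant pair in $pEp$, and it yields a homomorphism $\Phi:C\to pEp$.

As $U_e$ is a scalar, we have $a=U_eaU_e^*$ and
$w_s=U_eU_spU_e^*=\mu(e,s)U_spU_e^*$. By \eqref{Psi} and \eqref{T},
$$
\Psi(\Phi(j(a)))=T_e\,j(a)\,T_e^*,\qquad
\Psi(\Phi(v_s))=\mu(e,s)T_sT_e^*=T_ev_sT_e^*.
$$
The homomorphisms $\Psi\circ\Phi$ and $c\mapsto T_ecT_e^*$ thus agree on the
generators of $C$. Hence $T_e^*\Psi(\Phi(c))T_e=c$ for all $c\in C$, and $\Phi$
is injective.

Finally, let $b\in B_0$ and $g\in G$. For large $x$ we have $x,xg\in S$ and
$\beta_x(b)\in A$, and $bU_g=\mu(x,g)U_x^*\beta_x(b)U_{xg}$. So the elements
$U_s^*aU_t$, with $s,t\in S$ and $a\in A$, span a dense subspace of $E$. Since
$$
p(U_s^*aU_t)p=\Phi(v_s^*j(a)v_t)\quad\text{and}\quad
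U_s^*aU_t=(U_s^*a)\,p\,(pU_t),
$$
the range of $\Phi$, being closed, is all of $pEp$, and $EpE$ spans a dense
subspace of $E$. Thus the corner is full, and $pE$ is an imprimitivity bimodule
between $pEp$ and $E$.
\end{proof}

\begin{remark}
The argument also covers endomorphisms that are not injective, as in
\cite[Remark 2.2.2]{lac}. Define $i(a)=[\alpha_x(a)]$ and $B\subset Q(A)$ as
before. Now $i$ may have a kernel, but
$\|j(a)\|=\|v_xj(a)v_x^*\|\le\|\alpha_x(a)\|$ for all $x\in S$, so
$\|j(a)\|\le\|i(a)\|$. Hence $U_gi(a)U_h^*\mapsto T_gj(a)T_h^*$ is still a
well-defined contraction, and the proofs of Lemma \ref{key} and Theorem
\ref{corner} are otherwise unchanged. In particular
$A\rtimes_{\alpha,\lambda}S\neq0$ exactly when $p\neq0$, that is, when
$\alpha_s(1)\neq0$ for every $s\in S$.
\end{remark}

\section{An example: the Toeplitz algebra.}

Let $S=\N$ act by the forward shift on the algebra $A$ of convergent sequences,
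and take $\lambda=1$ and $\mu=1$. A covariant pair is the same thing as a single
isometry, so $C$ is the Toeplitz algebra. It contains the matrix units
$e_{m,n}=v_m(1-v_1v_1^*)v_n^*$ for $m,n\in\N$. By the uniqueness in Theorem
\ref{dil}, $B$ is $C_0(\Z\cup\{+\infty\})$ with the translation action. If
$\delta_0\in A$ is the characteristic function of $\{0\}$, then the elements
$f_{m,n}=U_m\delta_0U_n^*$ are matrix units in $E$ indexed by all of $\Z$, and
$$
\Psi(f_{m,n})=[e_{x+m,\,x+n}].
$$
So $\Psi$ slides a finite matrix down the diagonal until its indices are
nonnegative.

This also shows why the target is $Q(C)$ and not $C$. A homomorphism $E\to C$
extending $\Phi^{-1}$ would send $p$ to $1$, and hence would annihilate the
projection $f_{-1,-1}$, which is orthogonal to $p$. It would then annihilate the
equivalent projection $f_{0,0}=\Phi(e_{0,0})$, although $e_{0,0}\neq0$.

\end{document}
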